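\documentclass[11pt,a4paper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,paralist}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\card}{\operatorname{card}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{When does Besicovitch's construction work?\\ A criterion for Behrend block sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
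\maketitle

\begin{abstract}
Let $\cB$ be a union of intervals $(T_j,H_jT_j]$. We prove that almost all integers have a divisor in $\cB$ if and only if an explicit random series of capacities diverges. No regularity of the intervals is assumed. There is only a restriction on extremely short ones, and it is void when the $T_j$ are lacunary, so Erd\H{o}s' problem of characterizing Behrend sequences is solved for all lacunary block sequences. If all $H_j\ge2$, the same series gives the logarithmic density of the set of multiples up to absolute constants, which was known for a single interval by a theorem of Ford. As an application we determine exactly for which intervals Besicovitch's construction and Keller's Toeplitz version of it produce a set of multiples without density, and when the $\cB$-free subshift has positive entropy.
\end{abstract}

\section{Introduction}

A set $\cB\subseteq\N\setminus\{1\}$ generates the set of multiples $\cM_\cB:=\bigcup_{b\in\cB}b\Z$, whose complement $\cF_\cB$ consists of the $\cB$-free integers. By the theorem of Davenport and Erd\H{o}s \cite{DE}, $\cM_\cB$ has a logarithmic density $\delta(\cM_\cB)$, which equals its lower density and is the limit of the densities of the periodic sets $\cM_{\cB\cap[1,n]}$. One calls $\cB$ a \emph{Behrend set} if $\delta(\cM_\cB)=1$. Besicovitch \cite{Bes} obtained a set of multiples without asymptotic density from a union of intervals $[T_j,2T_j)$. A set containing all these intervals can have no density other than $1$. So his construction works exactly when the $T_j$ grow fast enough for the union not to be Behrend.

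The Behrend property is also basic for the dynamics of the shift on the orbit closure $X_\eta$ of $\eta:=1_{\cF_\cB}\in\{0,1\}^\Z$. The system is proximal with zero entropy if and only if $\cB$ is Behrend, and tautness amounts to the absence of rescaled Behrend subsets, see \cite{DKKL,KLZ}. Keller \cite{Keller} adapted Besicovitch's construction to obtain $\cB$-free Toeplitz sequences which are not generic for their Mirsky measure. There, as in \cite{Bes}, each $T_j$ is simply taken large in terms of its predecessors.

Erd\H{o}s \cite{Erdos} asked for a necessary and sufficient condition for a set to be Behrend, a question which \cite{Ten} counts among the central problems on sets of multiples. The main test case, also proposed by Erd\H{o}s, is that of \emph{block sequences}
\begin{equation*}
\cB=\N\cap\bigcup_j\,(T_j,H_jT_j],\qquad T_j\ge3,\quad 1<H_j\le T_j .
\end{equation*}
We allow finitely many blocks or infinitely many with $T_j\to\infty$, and the blocks may overlap.\footnote{Intervals with $H_j>T_j$ can be written as unions of such blocks.} Hall and Tenenbaum \cite{HT} found a necessary condition for a block sequence to be Behrend, and Tenenbaum \cite{Ten} a sufficient one under regularity assumptions. These conditions locate the critical exponents in regular families, but they do not coincide. For a single block, Ford \cite{Ford} determined the order of magnitude of $\delta(\cM_\cB)$.

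To state our criterion we pass to logarithms and group the blocks by size:
\begin{equation*}
E_k:=\bigcup_{j:\ 2^{k-2}\le\log T_j<2^{k-1}}\big(\log T_j,\ \log(H_jT_j)\big]\ \subseteq\ (2^{k-2},2^k)\qquad(k\ge2).
\end{equation*}
Let $N_1,N_2,\dots$ be independent Poisson variables of mean $\log2$, and put $S_k:=N_1+\dots+N_k$, $S_0:=0$. Denote by $\Phi^n$ the $n$-th iterate of $\Phi(t):=2t/(1+t)$, and by $|\cdot|$ Lebesgue measure. \emph{Dyadic intervals} are the intervals $[m2^i,(m+1)2^i)$ with integers $m$ and $i\ge0$. For a finite union of intervals $F$ and a dyadic interval $J$ with halves $J',J''$ define
\begin{equation}\label{eq:recursion}
r_F(J):=|F\cap J|\quad\text{if }|J|=1,\qquad
r_F(J):=\Phi^{N_i}\Big(\frac{r_F(J')+r_F(J'')}2\Big)\quad\text{if }|J|=2^i>1 .
\end{equation}
Finally let
\begin{equation*}
\rho_k:=r_{E_k}\big([0,2^k)\big)\qquad\text{and}\qquad R:=\sum_{k\ge2}\rho_k .
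\end{equation*}
One may think of $N_i$ as the number of prime factors $p$ with $2^{i-1}<\log p\le2^i$ of a random integer. Each of them doubles the supply of divisors, and $\Phi$ describes a doubling with overlaps.

Call a block \emph{$\alpha$-short} if $\log H_j<\exp(-\exp((\log\log T_j)^\alpha))$. Our only hypothesis is:
\begin{equation}\label{eq:H}\tag{H}
\text{for some }\alpha\in(0,\tfrac12),\text{ the sum of }\ \log H_j+1/T_j\ \text{ over the $\alpha$-short blocks is finite.}
\end{equation}

\begin{theorem}\label{theo:1}
For every block sequence $\cB$ the probability that $R=\infty$ is $0$ or $1$. Moreover:
\begin{compactenum}[i)]
\item Under \eqref{eq:H}, $\cB$ is a Behrend set if and only if $R=\infty$ almost surely.
\item If $H_j\ge2$ for all $j$, then $\delta(\cM_\cB)\asymp\E\min\{1,R\}$, with absolute implied constants.
\end{compactenum}
\end{theorem}

\begin{remark}
Hypothesis \eqref{eq:H} holds for any choice of the $T_j$ if $\log H_j\gg(\log T_j)^{-C}$ for some $C$. It holds for any choice of the $H_j$ if $\log T_j\gg j^c$ for some $c>0$, in particular for all lacunary $(T_j)$. We do not solve Erd\H{o}s' problem for arbitrary sets, which may be viewed as unions of blocks containing one integer each. The necessary condition of \cite{HT} also admits shorter blocks than \eqref{eq:H} does.

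For the single block $(T,2T]$, Lemma~\ref{lemma:recursion}c) below gives $\rho_k\asymp2^{S_k-k}/\sum_{i=0}^k2^{S_i-i}$. So part ii) reduces in this case to a random walk problem of the kind that underlies Ford's order of magnitude $(\log T)^{-0.086\dots}(\log\log T)^{-3/2}$.
\end{remark}

The series can be evaluated for regular and for fractal families. Put $\theta_k:=2^{-k}|E_k|$.

\begin{corollary}\label{coro:regular}
Assume \eqref{eq:H}, and assume that $|E_k\cap J|\ll1+\theta_k|J|$ uniformly for all $k$ and all dyadic intervals $J$. Then $\cB$ is Behrend if and only if $\sum_k\min\{1,2^{S_k}\theta_k\}=\infty$ almost surely. If $\theta_k\asymp2^{-k\log2-\psi_k\sqrt{k\log2}}$ for large $k$, with $\psi_k>0$ nondecreasing, this means that
\begin{equation*}
\sum_k\frac{\psi_k}{k}\,e^{-\psi_k^2/2}=\infty .
\end{equation*}
\end{corollary}

Thus the blocks $(e^{j^\lambda},2e^{j^\lambda}]$ form a Behrend set exactly for $\lambda\le1/(1-\log2)$, and the blocks $(2^j,(1+j^{-\beta})2^j]$ exactly for $\beta\le\log2$. These two exponents are due to \cite{HT,Ten}. On a finer scale, if $H_j=2$ and
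\begin{equation*}
\log(T_{j+1}/T_j)=(\log T_j)^{\log2}\exp\Big(\kappa\sqrt{\log\log T_j\cdot\log\log\log\log T_j}\Big),
\end{equation*}
then Besicovitch's construction works if and only if $\kappa>\sqrt2\,\log2$.

\begin{corollary}\label{coro:fractal}
Let $s\in(0,1]$. Suppose that $A\subseteq\N\setminus\{1\}$ has $O(L^s)$ elements in each interval of length $L\ge1$, and $\gg X^s$ elements in $[1,X]$ for arbitrarily large $X$. Then $\N\cap\bigcup_{m\in A}(2^m,2^{m+1}]$ is Behrend if $s>1-\log2$, and it is not Behrend if $s<1-\log2$.
\end{corollary}

For instance, the integers $m\ge2$ written with the digits $0$ and $1$ only give a Behrend set in base $9$, but not in base $10$.

We turn to the dynamical consequences. For $a,\ell\in\N$ let $y_a(\ell):=\exp(e^{\ell+a})$, and define
\begin{equation*}
\cC_a:=\{\ell m:\ \ell\ge1,\ m>1,\ m\text{ has no prime factor}\le y_a(\ell)\},\qquad
\eta_a:=1_{\cF_{\cB\setminus\cC_a}} .
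\end{equation*}
Removing $\cC_a$ from the blocks is Keller's modification of Besicovitch's construction \cite[Sec.~4]{Keller}, with an explicit choice of his sets of primes.

\begin{theorem}\label{theo:2}
Let $\cB$ be a block sequence with infinitely many blocks, all of them with $H_j\ge2$. Then every $\eta_a$ is a Toeplitz sequence, and the following dichotomy holds.
\begin{compactenum}[i)]
\item If $R<\infty$ almost surely, then $\cM_\cB$ has no asymptotic density, the primitive part of $\cB$ is taut, and $X_\eta$ is hereditary and of positive entropy. For all large $a$, the sequence $\eta_a$ is not generic for its Mirsky measure, and so it is irregular.
\item If $R=\infty$ almost surely, then $\cM_\cB$ has density $1$, $X_\eta$ has entropy zero, and every $\eta_a$ is generic for its Mirsky measure.
\end{compactenum}
\end{theorem}

Section~\ref{sec:recursion} contains elementary facts about \eqref{eq:recursion}. In Section~\ref{sec:divisors} we express the Behrend property by the measures of unions of translates of the sets $E_k$. Such unions, and second moment lower bounds for them, are familiar from \cite{MT,Ford}. The main step is Section~\ref{sec:poisson}, where the logarithms of the prime factors are replaced by a Poisson process.\footnote{For this model see \cite{Arratia}. Its discrete version is studied for a single target in \cite{GS}.} There we prove an upper bound that matches the second moment bound for \emph{every} target set, by a concavity argument combined with the spacing lemma of \cite{ABT}. Theorem~\ref{theo:1} is proved in Section~\ref{sec:theo1}, the corollaries in Section~\ref{sec:explicit}, and Theorem~\ref{theo:2} in Section~\ref{sec:theo2}.

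\section{The recursion as a capacity}\label{sec:recursion}

For a probability density $f$ write $f(J):=\int_Jf$, and define its energy by
\begin{equation*}
\cE_k(f):=2^{-S_k}\Big(\int f^2+\sum_{i=1}^k\big(2^{S_i}-2^{S_{i-1}}\big)\,2^{-i}\sum_{|J|=2^i}f(J)^2\Big),
\end{equation*}
where $J$ runs over dyadic intervals. Part c) of the next lemma is the series and parallel law for conductances on a tree, as used by Lyons \cite{Lyons} for percolation.

\begin{lemma}\label{lemma:recursion}
\begin{compactenum}[a)]
\item $r_F(J)$ is increasing and subadditive in $F$. If $F\subseteq[0,2^k)$, then $2^{-k}|F|\le r_F([0,2^k))\le\min\{1,2^{S_k-k}|F|\}$.
\item $\P(R=\infty)\in\{0,1\}$.
\item If $E_k\neq\emptyset$, the minimum of $\cE_k(f)$ over all probability densities $f$ on $E_k$ is $1/(2^k\rho_k)$.
\end{compactenum}
\end{lemma}

\begin{proof}
$\Phi$ is increasing and concave, fixes $0$ and $1$, and satisfies $t\le\Phi(t)\le2t$ on $[0,1]$. This gives a) by induction. As $\Phi(2t)\le2\Phi(t)$, raising one $N_i$ by $1$ multiplies each $\rho_k$ by a factor in $[1,2]$. Hence $\{R=\infty\}$ is a tail event, which is b).

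For c) we show by induction on $i$ that, for $|J|=2^i$ and $|F\cap J|>0$, the minimum of $\cE_i$ over the densities on $F\cap J$ is $1/(2^ir_F(J))$. For $i=0$ this is the Cauchy--Schwarz inequality. For $i>0$ write $f=tf'+(1-t)f''$ with densities $f',f''$ on the two halves of $J$. Then
\begin{equation*}
\cE_i(f)=2^{-N_i}\big(t^2\cE_{i-1}(f')+(1-t)^2\cE_{i-1}(f'')\big)+(1-2^{-N_i})\,2^{-i}.
\end{equation*}
The minimum of the bracket over $f',f'',t$ is $1/(2^i\bar r)$, where $\bar r:=\frac12(r_F(J')+r_F(J''))$. It remains to note that $1/\Phi^n(\bar r)=2^{-n}/\bar r+1-2^{-n}$.
\end{proof}

\begin{lemma}\label{lemma:half}
Let $X_k\ge0$ be random variables and $c_k\ge0$ constants with $\P(X_k\ge c_k)\ge\frac12$ for all $k$. Then $\P(\sum_kX_k\ge\frac14\sum_kc_k)\ge\frac13$. This includes the case $\sum_kc_k=\infty$.
\end{lemma}

\begin{proof}
Let $C:=\sum_{k\le K}c_k$. The variable $\sum_{k\le K}c_k1_{\{X_k\ge c_k\}}$ is at most $C$ and has mean at least $C/2$, so it is at least $C/4$ with probability at least $1/3$. Now let $K\to\infty$.
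\end{proof}

We close the section with a reduction. Behrend's inequality (see \cite{Hall}) states that
\begin{equation}\label{eq:Behrend}
1-\delta(\cM_{\cA\cup\cA'})\ge\big(1-\delta(\cM_\cA)\big)\big(1-\delta(\cM_{\cA'})\big).
\end{equation}
It implies that adding or removing a set with convergent sum of reciprocals does not affect the Behrend property. By \eqref{eq:H}, the $\alpha$-short blocks form such a set. They do not affect the convergence of $R$ either, by Lemma~\ref{lemma:recursion}a) and because $\E\,2^{S_k-k}=1$. The same applies to any finite number of blocks. So for Theorem~\ref{theo:1}i) we may assume, with a large constant $k_0=k_0(\alpha)$:
\begin{equation}\label{eq:standing}
\begin{gathered}
E_k=\emptyset\text{ for }k<k_0,\text{ and each $E_k$ is a union of intervals}\\
\text{of length at least }\varepsilon_k:=\exp(-\exp(k^\alpha)).
\end{gathered}
\end{equation}
In Theorem~\ref{theo:1}ii) we take $\alpha=1/3$, so that all constants are absolute. If some $E_k$ with $k<k_0$ is nonempty, then $\delta(\cM_\cB)\ge\exp(-2^{k_0})$ and $R\ge2^{-k_0}\log2$, and the assertion is trivial. Hence we assume \eqref{eq:standing} until the end of Section~\ref{sec:theo1}, and sums over $k$ start at $k_0$.

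\section{A first characterization of Behrend block sequences}\label{sec:divisors}

Let $h=\prod_pp^{v_p}$ be a formal product over the primes with independent exponents, $\P(v_p\ge\nu)=p^{-\nu}$. We write $h\in\cM_\cB$ if some $b\in\cB$ divides $h$. The Davenport--Erd\H{o}s theorem then says that $\delta(\cM_\cB)=\P(h\in\cM_\cB)$. We write $h_{\le y}$ and $h_{<y}$ for the parts of $h$ composed of the primes $\le y$ and $<y$. Since the exponents are geometric,
\begin{equation}\label{eq:shift}
\E[\varphi(h);\,q\mid h]=\tfrac1q\,\E\,\varphi(qh)\qquad(q\in\N,\ \varphi\ge0).
\end{equation}
An event is \emph{decreasing} if it contains all divisors of each of its elements. For $n\in\N$ let $D(n):=\{\log d:d\mid n\}$ and $\tau(n):=\card D(n)$. Note that $D(mn)=D(m)+D(n)$.

Fix numbers $P_k$ with $2^k\le\log P_k\le2^{k+3}$. For $u\ge1$ let $D_k(u)$ be the set of all $\log d$, where $d\mid h$ and all prime factors of $d$ lie in $(u,P_k]$. Put
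\begin{equation*}
V_k(u):=2^{-k}\,|E_k-D_k(u)|,\qquad V_k^-(u):=2^{-k}\,\big|E_k-\big(D_k(u)\cap[0,2^{k-4}]\big)\big|,
\end{equation*}
where the minus sign denotes the set of differences, and let $V_k:=V_k(1)$, $V:=\sum_kV_k$. These quantities are increasing functions of the exponents. Replacing $h$ by $qh$ multiplies $V_k(u)$ by at most $\tau(q)$, so $\{V=\infty\}$ is a tail event.

By the prime number theorem, $\sum_{\log p\le x}\frac{\log p}p=x+\mathrm{const}+O(e^{-c\sqrt x})$. So for $k\ge k_0$ and each finite union $F$ of intervals of length at least $\varepsilon_k$,
\begin{equation}\label{eq:PNT}
\sum_{\log p\in F,\ \log p>2^{k/2}}\frac{\log p}p\ \le\ 2|F|,\qquad\text{and this sum is }\ge\tfrac12|F|\text{ if }F\subseteq(2^{k/2},\infty).
\end{equation}

\begin{lemma}\label{lemma:truncation}
$\E[V_k(u);\cD]\ll\E[V_k^-(u);\cD]$, uniformly in $k\ge k_0$, $u\ge1$ and decreasing events $\cD$.
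\end{lemma}

\begin{proof}
Let $y:=\exp(2^{k-7})$. Denote by $g$ and $g'$ the parts of $h$ composed of the primes in $(u,y]$ and in $(\max\{u,y\},P_k]$, and let $L:=2^{-k}|E_k-D(g)|$. Then $V_k(u)\le\tau(g')L$. Given all other exponents, $\tau(g')$ is increasing and $1_\cD$ is decreasing in the exponents of $g'$. By Harris' inequality they are negatively correlated, whence
\begin{equation*}
\E[V_k(u);\cD]\le\E\,\tau(g')\cdot\E[L;\cD]\le\prod_{y<p\le P_k}\Big(1-\frac1p\Big)^{-1}\E[L;\cD]\ll\E[L;\cD].
\end{equation*}
Next, $\log g$ is the sum of $\log p$ over the prime powers $p^\nu\mid g$, and $(L1_\cD)(p^\nu h)\le(\nu+1)(L1_\cD)(h)$. So \eqref{eq:shift} yields
\begin{equation*}
\E[L\log g;\cD]\le\sum_{p\le y}\sum_{\nu\ge1}\frac{(\nu+1)\log p}{p^\nu}\,\E[L;\cD]\le2^{k-5}\,\E[L;\cD].
\end{equation*}
Thus at least half of $\E[L;\cD]$ comes from the event $\log g\le2^{k-4}$, on which $L\le V_k^-(u)$.
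\end{proof}

\begin{lemma}\label{lemma:upper-hit}
Let $\cB_k:=\{n:\log n\in E_k\}$. For $k\ge k_0$ and decreasing $\cD$,
\begin{equation*}
\P(\{h\in\cM_{\cB_k}\}\cap\cD)\ll\E[V_k;\cD]+2^{-k}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $s_1$ be the sum of $\log p$ over the primes $p\mid h$ with $\log p\le2^{k/2}$, and $s_2$ the sum of $\log p$ over the prime powers $p^\nu\mid h$ with $\nu\ge2$. Then $\E s_1^2\ll2^k$ and $\E s_2\ll1$. So $s_1,s_2\le2^{k-4}$ outside an event of probability $O(2^{-k})$.

Suppose that these bounds hold, that $h\in\cD$, and that $b\in\cB_k$ divides $h$. As $\log b>2^{k-2}$, the logarithms of the primes $p\mid b$ with $\log p>2^{k/2}$ add up to at least $2^{k-3}$. Each of these primes satisfies $h/p\in\cD$ and $\log p\in F(h/p)$, where $F(h):=E_k-D(h_{\le P_k})$. By \eqref{eq:shift}, the probability of this situation is at most
\begin{equation*}
2^{3-k}\sum_{\log p>2^{k/2}}\frac{\log p}p\,\P\big(\log p\in F(h),\ h\in\cD\big),
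\end{equation*}
and by \eqref{eq:PNT} this is at most $16\,\E[V_k;\cD]$.
\end{proof}

\begin{lemma}\label{lemma:lower-hit}
For a set of multiples $\cM$ let $\Gamma_\cM:=\sum_p\frac1p1_{\{p\,h_{<p}\in\cM\}}$. Then $\E[\Gamma_\cM;\,h\notin\cM]\le\P(h\in\cM)$. Moreover $\Gamma_{\cM_\cB}\ge\frac16\sum_kV_k^-(1)$.
\end{lemma}

\begin{proof}
The events $\{h_{<p}\notin\cM,\ p\,h_{<p}\in\cM,\ p\mid h\}$ are pairwise disjoint and contained in $\{h\in\cM\}$. Since $v_p$ is independent of $h_{<p}$, the first claim follows.

Now let $d\mid h$, $\log d\le2^{k-3}$ and $\log p\in E_k-\log d$. Then $2^{k-3}<\log p<2^k$, so $d\mid h_{<p}$ and $pd\in\cB$. Each prime lies in at most three of these ranges, and $1/p\ge2^{-k}(\log p)/p$ in the $k$-th one. Hence \eqref{eq:PNT} gives the second claim.
\end{proof}

\begin{proposition}\label{prop:V}
\begin{compactenum}[a)]
\item If $V=\infty$ almost surely, then $\cB$ is Behrend.
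\item If $V<\infty$ almost surely, then $\delta(\cM_{\cB\cap[n,\infty)})\to0$ as $n\to\infty$, and $\cB$ is not Behrend.
\item If all $H_j\ge2$, then $\delta(\cM_\cB)\asymp\E\min\{1,V\}$.
\end{compactenum}
\end{proposition}

\begin{proof}
The event $\{h\notin\cM_\cB\}$ is decreasing, so Lemmas~\ref{lemma:truncation} and~\ref{lemma:lower-hit} give $\E[V;\,h\notin\cM_\cB]\ll\delta(\cM_\cB)$. This proves a). It also proves the lower bound in c), because $\E\min\{1,V\}\le\P(h\in\cM_\cB)+\E[V;\,h\notin\cM_\cB]$.

Let $V_{\ge K}:=\sum_{k\ge K}V_k$. Summing Lemma~\ref{lemma:upper-hit} with $\cD=\{V_{\ge K}\le1\}$ and adding $\P(V_{\ge K}>1)$, we get
\begin{equation*}
\P\Big(h\in\bigcup_{k\ge K}\cM_{\cB_k}\Big)\ll\E\min\{1,V_{\ge K}\}+\sum_{k\ge K,\ E_k\neq\emptyset}2^{-k}.
\end{equation*}
If $V<\infty$ almost surely, the right side tends to $0$ as $K\to\infty$, and b) follows with \eqref{eq:Behrend}. If all $H_j\ge2$, then $V_k\ge2^{-k-1}$ whenever $E_k\ne\emptyset$. So for $K=k_0$ the last sum is $\ll\min\{1,V\}$, which completes the proof of c).
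\end{proof}

\section{Subset sums of the scale invariant Poisson process}\label{sec:poisson}

Let $\Pi$ be a Poisson process on $(0,\infty)$ with intensity $dx/x$. For a finite set $A$ of reals, $\Sigma(A)$ denotes the set of its subset sums, including $0$. Fix numbers $y_k\in[2^{k+1},2^{k+2}]$ and put
\begin{equation*}
Z_k:=2^{-k}\,\big|E_k-\Sigma(\Pi\cap(1,y_k])\big|,\qquad Z:=\sum_kZ_k .
\end{equation*}

\begin{proposition}\label{prop:Z}
$\E\min\{1,\kappa Z\}\asymp\E\min\{1,\kappa R\}$ for all $\kappa>0$, with absolute constants. In particular (let $\kappa\to0$), $Z<\infty$ almost surely if and only if $R<\infty$ almost surely.
\end{proposition}

The two inequalities are proved by constructing $\Pi$ in two different ways from a second Poisson process $Y$ with intensity $dy/y$. Label its points so that $\dots<Y_0\le1<Y_1<Y_2<\cdots$, and realize $N_i$ as the number of points of $Y$ in $(2^{i-1},2^i]$. Then $R$ is a function of $Y$, and $Y_1,\dots,Y_{S_k}$ are the points in $(1,2^k]$. Multiplying the points of a Poisson process with intensity $dx/x$ by independent, identically distributed positive factors yields such a process again.

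\begin{proof}[Proof of the lower bound]
Take $\Pi=\{x_m\}$ with $x_m:=U_mY_m$, where the $U_m$ are uniform on $[1,2]$ and independent of each other and of $Y$. Condition on $Y$, fix $k$ with $E_k\ne\emptyset$, and let $n:=S_k$. The points $x_1,\dots,x_n$ lie in $(1,y_k]$. Let $f$ be the minimizing density of Lemma~\ref{lemma:recursion}c), and put
\begin{equation*}
\phi(u):=2^{-n}\sum_{I\subseteq\{1,\dots,n\}}f(u+\sigma_I),\qquad\sigma_I:=\sum_{m\in I}x_m .
\end{equation*}
This is a probability density on $E_k-\Sigma(\{x_1,\dots,x_n\})$, so $2^kZ_k\ge1/\int\phi^2$. With $\chi(t):=\int f(u)f(u+t)\,du$ we have $\int\phi^2=4^{-n}\sum_{I,I'}\chi(\sigma_I-\sigma_{I'})$. The pairs with $I=I'$ contribute $2^{-n}\int f^2$.

There are $2^{n+m-1}$ pairs whose symmetric difference has maximum $m$. Consider such a pair, and let $2^{i-1}<Y_m\le2^i$. Given all factors except $U_m$, the difference $\sigma_I-\sigma_{I'}$ is uniform on an interval $K$ of length $Y_m$. For $|J|=2^i$, the set $J+K$ meets at most three dyadic intervals of length $2^i$, whose offsets from $J$ do not depend on $J$. By the Cauchy--Schwarz inequality,
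\begin{equation*}
\frac1{Y_m}\int_K\chi=\frac1{Y_m}\iint_{v-u\in K}f(u)f(v)\,du\,dv\le6\cdot2^{-i}\sum_{|J|=2^i}f(J)^2 .
\end{equation*}
As $\sum_{S_{i-1}<m\le S_i}2^{m-1}=2^{S_i}-2^{S_{i-1}}$, we obtain $\E[\int\phi^2\mid Y]\le6\,\cE_k(f)=6/(2^k\rho_k)$. Markov's inequality gives $\P(Z_k\ge\rho_k/12\mid Y)\ge\frac12$. By Lemma~\ref{lemma:half}, $\P(Z\ge R/48\mid Y)\ge\frac13$, and the lower bound follows.
\end{proof}

\begin{proof}[Proof of the upper bound]
The scale invariant spacing lemma \cite[Lem.~7.1]{ABT} states that the spacings $L_m:=Y_m-Y_{m-1}$ $(m\in\Z)$ are the points of a Poisson process with intensity $dx/x$. We may therefore take $\Pi=\{x_m\}$ with $x_m:=U_mL_m$, where now the $U_m$ are uniform on $[0,1]$. In this coupling $x_m\le1$ for $m\le0$, and
\begin{equation}\label{eq:diameter}
x_1+\dots+x_m\le Y_m\qquad(m\ge1).
\end{equation}

\emph{Step 1.} For a dyadic interval $J$ of length $2^i$ let $G(J):=(E_k\cap J)-\Sigma(\{x_1,\dots,x_{S_i}\})$. We claim that
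\begin{equation}\label{eq:claim}
\E\big[\,|G(J)|\,\big|\,Y\big]\le12\cdot2^i\,r_{E_k}(J).
\end{equation}
This is trivial for $i=0$. For $i>0$, the set $G(J)$ arises from $G(J')\cup G(J'')$ by the $N_i$ operations $G\mapsto G\cup(G-x_m)$, where $S_{i-1}<m\le S_i$. Given $Y$, the set $G$ to which the $m$-th operation is applied depends only on $U_1,\dots,U_{m-1}$. By \eqref{eq:diameter} it lies in an interval of length $2^{i+1}$. Cover this interval by $\lceil2^{i+1}/L_m\rceil$ disjoint intervals $K$ of length $L_m$, and note that $L_m\le2^i$. The average of $|G\cap(G-x_m)|$ over $U_m$ is
\begin{equation*}
\frac1{2L_m}\iint_{G\times G}1_{\{|u-v|\le L_m\}}\,du\,dv\ \ge\ \frac1{2L_m}\sum_K|G\cap K|^2\ \ge\ \frac{|G|^2}{2(2^{i+1}+L_m)}\ \ge\ \frac{|G|^2}{6\cdot2^i}.
\end{equation*}
So if $g:=|G|/(12\cdot2^i)$, then the average of the new value of $g$ is at most $2g-2g^2\le\Phi(g)$. By the induction hypothesis, $\E[g\mid Y]\le\frac12(r_{E_k}(J')+r_{E_k}(J''))$ before the first operation. As $\Phi$ is increasing and concave, $N_i$ applications of Jensen's inequality prove \eqref{eq:claim}.

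\emph{Step 2.} Let $G_k:=2^{-k}|G([0,2^k))|$. Then $\E[G_k\mid Y]\le12\rho_k$ and $Z_k\le2^{1+M_k}G_k$, where $M_k$ is the number of $m\ge S_k+2$ with $x_m\le2^{k+2}$. The variable $M_k$ depends only on the points $Y_m>2^k$ and their factors $U_m$. So it is independent of $(G_k,N_1,\dots,N_k)$, and by scaling it is distributed like $M:=\card\{m\ge2:x_m\le4\}$.

We check that $\E\,2^M<\infty$. For $m\ge2$ we have $x_m\ge Y_{m-1}U_m(1-Y_{m-1}/Y_m)$. Given the past, the last two factors are uniform on $[0,1]$. Hence the conditional probability of $x_m\le4$ is at most $\pi_m:=4Y_{m-1}^{-1/2}$. The products $\prod_{m=2}^n4^{1_{\{x_m\le4\}}}/(1+3\pi_m)$ thus form a supermartingale with mean at most $1$. By Fatou's lemma and the Cauchy--Schwarz inequality,
\begin{equation*}
(\E\,2^M)^2\le\E\prod_{m\ge2}(1+3\pi_m)=\exp\int_1^\infty12\,y^{-3/2}\,dy=e^{24}.
\end{equation*}

\emph{Step 3.} The event $\cA_k:=\{\kappa\sum_{l\le k}\rho_l\le1\}$ depends only on $N_1,\dots,N_k$. So Step 2 gives $\E[Z_k;\cA_k]\ll\E[\rho_k;\cA_k]$. Since $\kappa\sum_k\rho_k1_{\cA_k}\le\min\{1,\kappa R\}$,
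\begin{equation*}
\E\min\{1,\kappa Z\}\le\P(\kappa R>1)+\kappa\sum_k\E[Z_k;\cA_k]\ll\E\min\{1,\kappa R\}.\qedhere
\end{equation*}
\end{proof}

\section{Proof of Theorem~\ref{theo:1}}\label{sec:theo1}

It remains to compare $V$ with $Z$. We couple $h$ and $\Pi$ in the manner of Arratia \cite{Arratia}. Let $c_0=0.26\dots$ be the constant in Mertens' formula for $\sum1/p$, and put $t_*:=e^{-c_0}$ and $t_p:=t_*\exp(\sum_{p'\le p}1/p')$. The intervals $(e^{-1/p}t_p,\,t_p]$ partition $(t_*,\infty)$, and the one belonging to $p$ has $dx/x$-measure $1/p$. For $x$ in this interval let $p(x):=p$. By the prime number theorem there are constants $C,c>0$ with
\begin{equation*}
|x-\log p(x)|\le\Delta(x):=Ce^{-c\sqrt x}.
\end{equation*}
Let $\xi_{p,\nu}$ $(\nu\ge2)$ be Poisson variables of mean $1/(\nu p^\nu)$, independent of each other and of $\Pi$. Then $h':=\prod_{p,\nu}p^{\nu\xi_{p,\nu}}$ is almost surely finite. The product
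\begin{equation*}
h:=h'\prod_{x\in\Pi,\ x>t_*}p(x)
\end{equation*}
has the required law, because $\exp\sum_{\nu\ge1}(s^\nu-1)/(\nu p^\nu)=(1-1/p)/(1-s/p)$. Let $P_k$ be the least prime with $t_{P_k}\ge2^{k+1}$, and let $y_k:=t_{P_k}$. For $k\ge k_0$ these choices are admissible in Sections~\ref{sec:divisors} and~\ref{sec:poisson}.

We use the following observation repeatedly. If $F$ is a union of intervals of length at least $\varepsilon$, then its $t$-neighbourhood has measure at most $(1+2t/\varepsilon)|F|$.

\begin{proof}[Proof of Theorem~\ref{theo:1}ii)]
All intervals have length at least $\frac12$. Hence $V\le WZ$ and $Z\le WV$, where
\begin{equation*}
W:=2^{\card(\Pi\cap(t_*,1])}\prod_{x\in\Pi,\ x>1}\big(1+4\Delta(x)\big)\prod_{p,\nu}(\nu+1)^{\xi_{p,\nu}} .
\end{equation*}
Regard $\Pi\cap(t_*,\infty)$ and the $\xi_{p,\nu}$ as one Poisson process $\omega$ with intensity $\mu$, and write $W=\prod_{z\in\omega}(1+g(z))$. Let $X$ be $V$ or $Z$. Adding a point $z$ to $\omega$ multiplies $X$ by a factor in $[1,K(z)]$, where $K=2$ for points of $\Pi$ and $K=\nu+1$ for the pair $(p,\nu)$. We have $\int Kg\,d\mu<\infty$. Expand the product $W$ and apply the multivariate Mecke equation \cite[Ch.~4]{LP}:
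\begin{align*}
\E[WX;\,X\le1]&=\sum_{n\ge0}\frac1{n!}\int g(z_1)\cdots g(z_n)\;\E\,(X1_{\{X\le1\}})(\omega+z_1+\dots+z_n)\,d\mu^n\\
&\le\exp\Big(\int Kg\,d\mu\Big)\,\E[X;\,X\le1].
\end{align*}
Here $\omega+z$ denotes $\omega$ with the point $z$ added. It follows that $\E\min\{1,WX\}\ll\E\min\{1,X\}$. Thus $\E\min\{1,V\}\asymp\E\min\{1,Z\}$, and Propositions~\ref{prop:V} and~\ref{prop:Z} finish the proof.
\end{proof}

For short blocks, the coupling error of the small primes exceeds the length of the blocks. We show that these primes can be ignored, because their effect is outweighed by a few additional random points which do not change the null sets of $\Pi$. Let $p_k$ be the least prime with $t_{p_k}\ge\exp(3k^\alpha)$, let $z_k:=t_{p_k}$, and put
\begin{equation*}
F_k:=E_k-\Sigma(\Pi\cap(z_k,y_k]),\qquad Z^\flat:=\sum_k2^{-k}|F_k|,\qquad V^\flat:=\sum_kV_k(p_k).
\end{equation*}

\begin{lemma}\label{lemma:sprinkling}
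If one of the series $V,V^\flat,Z,Z^\flat$ converges almost surely, then all of them do.
\end{lemma}

\begin{proof}
Fix $\alpha<\alpha'<\alpha''<\frac12$, and let $m_k:=\lceil k^{\alpha'}\rceil$ and $Q_k:=2^{m_k}$. Almost surely, the following hold for all large $k$.
\begin{compactenum}[(1)]
\item $\sum_{x\in\Pi,\,x>z_k}\Delta(x)\le\varepsilon_k$. Indeed, the mean of this sum is $\ll\exp(-c\exp(\frac32k^\alpha))$, so Markov's inequality and the Borel--Cantelli lemma apply.
\item $\Pi\cap(t_*,z_k]$ has between $2k^\alpha$ and $4k^\alpha$ points, by the strong law of large numbers.
\item For $n_k:=h'\prod_{x\in\Pi\cap(t_*,z_k]}p(x)$, the sets $D(n_k)$ and $\Sigma(\Pi\cap(1,z_k])$ lie in $[0,Q_k]$ and have at most $Q_k$ elements. This follows from (2).
\end{compactenum}
By (1), $2^{-k}|F_k|\le3V_k(p_k)\le3V_k$, and clearly $2^{-k}|F_k|\le Z_k$. So convergence of any of the four series implies that of $Z^\flat$.

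For the converse let $J$ run over the dyadic intervals of length $Q_k$, and put
\begin{equation*}
A_k:=2^{-k}Q_k\sum_J\min\{1,|F_k\cap J|\}.
\end{equation*}
If $D\subseteq[0,Q_k]$ has at most $Q_k$ elements, then $|(F_k\cap J)-D|\le\min\{2Q_k,\,Q_k|F_k\cap J|\}$. Together with (1) and (3) this gives $Z_k\le2A_k$ and $V_k(p_k)\le V_k\le6A_k$ for large $k$. So we assume that $Z^\flat<\infty$ almost surely, and we have to show that $\sum_kA_k<\infty$ almost surely.

Let $Y'$ be an independent Poisson process on $(e,\infty)$ with intensity $(\log y)^{\alpha''-1}dy/y$. Multiply its points by independent factors, uniform on $[1,2]$, to get a Poisson process $\Pi'$. Its intensity is $w(x)\,dx/x$ on $(e,\infty)$ with $w(x)\ll(\log x)^{\alpha''-1}$. On bounded intervals, the law of $\Pi\cup\Pi'$ has a density with respect to that of $\Pi$. These densities form a martingale whose second moments are bounded by $\exp\int w^2\,dx/x<\infty$. So the law of $\Pi\cup\Pi'$ is absolutely continuous with respect to that of $\Pi$, as in Kakutani's theorem. Hence $Z^\flat(\Pi\cup\Pi')<\infty$ almost surely.

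Condition on $\Pi$ and $Y'$. By the strong law, for large $k$ the number of points of $Y'$ in $(Q_k,2^k]$ is $\asymp k^{\alpha''}$, and so at least $m_k$. Select $m_k$ of them. The corresponding points of $\Pi'$ lie in $(z_k,y_k]$, and they are independent and uniform on intervals of length at least $Q_k$. Denote their $Q_k$ subset sums by $\sigma_I$. Choose $F'\subseteq F_k$ with $|F'\cap J|=\min\{1,|F_k\cap J|\}$ for all $J$. Then $F'$ fills a proportion at most $3/Q_k$ of each interval of length at least $Q_k$, so that
\begin{equation*}
\E\,|(F'-\sigma_I)\cap(F'-\sigma_{I'})|\le3|F'|/Q_k\qquad(I\neq I').
\end{equation*}
The function $\phi:=\sum_I1_{F'-\sigma_I}$ therefore satisfies $\int\phi=Q_k|F'|$ and $\E\int\phi^2\le4Q_k|F'|$. With probability at least $\frac12$, its support has measure at least $Q_k|F'|/8=2^kA_k/8$. In that case the $k$-th term of $Z^\flat(\Pi\cup\Pi')$ is at least $A_k/8$. By Lemma~\ref{lemma:half}, on the event $\sum_kA_k=\infty$ the series $Z^\flat(\Pi\cup\Pi')$ diverges with conditional probability at least $\frac13$. So this event is null.
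\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:1}i)]
By Proposition~\ref{prop:V} and the zero-one law for $V$, the set $\cB$ fails to be Behrend if and only if $V<\infty$ almost surely. By Lemma~\ref{lemma:sprinkling} and Proposition~\ref{prop:Z}, this is equivalent to $R<\infty$ almost surely. The zero-one law for $R$ is Lemma~\ref{lemma:recursion}b).
\end{proof}

\section{Explicit criteria}\label{sec:explicit}

Taking the uniform density on $E_k$ in Lemma~\ref{lemma:recursion}c), we get, for $E_k\neq\emptyset$,
\begin{equation}\label{eq:uniform}
\frac1{\rho_k}\le\frac{2^{-S_k}}{\theta_k}\Big(1+\sum_{i=1}^k\big(2^{S_i}-2^{S_{i-1}}\big)\max_{|J|=2^i}\frac{|E_k\cap J|}{2^i}\Big).
\end{equation}

\begin{proof}[Proof of Corollary~\ref{coro:regular}]
As $\log2<1$, the series $\Xi:=\sum_{i\ge0}2^{S_i-i}$ converges almost surely. The maximum in \eqref{eq:uniform} is $\ll2^{-i}+\theta_k$, so $1/\rho_k\ll1+\Xi\,2^{-S_k}/\theta_k$. Together with Lemma~\ref{lemma:recursion}a) this gives
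\begin{equation*}
\Xi^{-1}\min\{1,2^{S_k}\theta_k\}\ll\rho_k\le\min\{1,2^{S_k}\theta_k\},
\end{equation*}
which proves the first assertion.

By Feller's test \cite{Feller}, the inequality $S_k>k\log2+\psi_k\sqrt{k\log2}$ holds infinitely often with probability $1$ or $0$, according as $\sum\psi_ke^{-\psi_k^2/2}/k$ diverges or converges. In the first case, $2^{S_k}\theta_k\gg1$ infinitely often. In the second case, the series still converges for the eventually nondecreasing sequence $\psi_k-3k^{-1/2}\log k$. (The terms with $\psi_k\le k^{1/4}$ change by a bounded factor, and the others are negligible.) The test, applied to this sequence, gives $2^{S_k}\theta_k\ll k^{-3/2}$ for large $k$.
\end{proof}

In the three examples after the corollary one has $\theta_k\asymp2^{-k(1-1/\lambda)}$ for $\lambda\ge1$, then $\theta_k\asymp2^{-\beta k}$ for $\beta\ge0$, and finally $\psi_k=\frac\kappa{\log2}\sqrt{\log\log(k\log2)}$ for $\kappa>0$. The boundary cases of the first two follow because $S_k\ge k\log2$ infinitely often.

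\begin{proof}[Proof of Corollary~\ref{coro:fractal}]
We have $\theta_k\ll2^{-k(1-s)}$. If $s<1-\log2$, then $\sum_k2^{S_k}\theta_k<\infty$ almost surely, and hence $R<\infty$.

Let $s>1-\log2$. The two assumptions on $A$ imply that $\theta_k\gg2^{-k(1-s)}$ for infinitely many $k$. For these $k$, \eqref{eq:uniform} gives
\begin{equation*}
1/\rho_k\ll\sum_{i=0}^k2^{-(S_k-S_i)+(1-s)(k-i)} .
\end{equation*}
The right side is distributed like a partial sum of the almost surely convergent series $\sum_i2^{-S_i+(1-s)i}$. So there is $c>0$ with $\P(\rho_k\ge c)\ge\frac12$ for infinitely many $k$. By Lemmas~\ref{lemma:half} and~\ref{lemma:recursion}b), $R=\infty$ almost surely.
\end{proof}

\section{Proof of Theorem~\ref{theo:2}}\label{sec:theo2}

We use the following known facts. Recall that passing to the primitive part of a set does not change its set of multiples.
\begin{compactenum}[(A)]
\item If $\cB$ contains infinitely many primes, then $X_\eta$ has entropy $(1-\delta(\cM_\cB))\log2$, see \cite[Rem.~2]{Keller} and \cite[Sec.~2.2]{KLZ}. If moreover $\cB$ is taut, then $X_\eta$ is hereditary \cite[Thm.~3]{KellerTaut}.
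\item A primitive set is taut if and only if it has no subset $c\cA$ with $c\in\N$ and $\cA$ Behrend \cite{Hall}.
\item $1_{\cF_\cB}$ is generic for its Mirsky measure if and only if $\cM_\cB$ has a density, and regular Toeplitz sequences generate uniquely ergodic systems, see \cite[Sec.~1]{Keller}.
\item For primitive $\cB$, the sequence $1_{\cF_\cB}$ is Toeplitz if and only if for each $\ell\notin\cB$ there is a finite set of primes which contains a divisor of every $m$ with $\ell m\in\cB$ \cite[Prop.~1]{Keller}.
\end{compactenum}
If $\ell m\in\cB\setminus\cC_a$ and $m>1$, then $m$ has a prime factor $\le y_a(\ell)$. So $\eta_a$ is Toeplitz by (D). By Bertrand's postulate, (A) applies to $\cB$. Write $\cM':=\cM_{\cB\setminus\cC_a}$. The results of Sections~\ref{sec:divisors}--\ref{sec:theo1} will be applied to the blocks with $k\ge k_0$, with $\alpha=1/3$.

\begin{proof}[Proof of i)]
By Theorem~\ref{theo:1}, $\delta(\cM_\cB)<1$. As $\cM_\cB$ contains all integers in $(T_j,2T_j]$, it has no density, and the entropy is positive by (A). Suppose that $c\cA\subseteq\cB$ with $\cA$ Behrend. By \eqref{eq:Behrend}, all sets $\cA\cap[n,\infty)$ are Behrend, so $\delta(\cM_{\cB\cap[n,\infty)})\ge1/c$ for all $n$. This contradicts Proposition~\ref{prop:V}b). Tautness and heredity now follow from (B) and (A).

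By the standard upper bound sieve, the number of $m\in(1,x]$ without prime factors $\le y$ is $\ll x/\log y$ for $y\ge2$. Summing over $\ell$, we get $\card(\cC_a\cap[1,x])\ll e^{-a}x$. So for large $j$ the set $\cM'$ contains a proportion $1-O(e^{-a})$ of the integers in $(T_j,2T_j]$, whereas $\delta(\cM')\le\delta(\cM_\cB)<1$. For large $a$ it has no density, and (C) applies.
\end{proof}

\begin{proof}[Proof of ii)]
The assertions about $\cM_\cB$ and $X_\eta$ follow from Theorem~\ref{theo:1} and (A). By (C), it remains to show that $\cM'$ has a density. Let $\Omega_\ell$ be the event $h_{\le y_a(\ell)}=\ell$, and let $\Omega:=\bigcup_\ell\Omega_\ell$. We claim that
\begin{equation}\label{eq:outside}
\P(h\notin\Omega,\ h\notin\cM')=0 .
\end{equation}

Lemma~\ref{lemma:sprinkling}, Proposition~\ref{prop:Z} and Kolmogorov's zero-one law show that $V^\flat=\infty$ almost surely. Then also $V^-:=\sum_kV_k^-(p_k)=\infty$ almost surely, because Lemma~\ref{lemma:truncation} gives $\E[V^\flat;\,V^-\le K]\ll K$ for each $K>0$. By (2) and (3) in the proof of Lemma~\ref{lemma:sprinkling}, almost surely
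\begin{equation*}
k\le h_{\le p_k}\le\exp(2^{k-4})\qquad\text{for all large }k.
\end{equation*}
Let $h\notin\Omega$ and let $k$ be large. Take a divisor $d\le\exp(2^{k-4})$ of $h$ composed of primes $>p_k$, and a prime $p$ with $\log p\in E_k-\log(d\,h_{\le p_k})$. Then $b:=p\,d\,h_{\le p_k}$ belongs to $\cB$, divides $p\,h_{<p}$, and satisfies $b_{\le p_k}=h_{\le p_k}$.

Suppose that $b=\ell m\in\cC_a$, so that $\ell=b_{\le y_a(\ell)}$. If $y_a(\ell)\le p_k$, then $h\in\Omega_\ell$, which is excluded. Otherwise $\ell\ge h_{\le p_k}\ge k$ and $b>y_a(k)>\exp(2^k)$, which is impossible. Hence $b\notin\cC_a$ and $p\,h_{<p}\in\cM'$.

Counting these primes as in the proof of Lemma~\ref{lemma:lower-hit}, we see that $\Gamma_{\cM'}$ is at least one sixth of a tail of the divergent series $V^-$. By the first part of that lemma, $\Gamma_{\cM'}$ is almost surely finite on $\{h\notin\cM'\}$. This proves \eqref{eq:outside}.

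Finally, suppose that an integer $n$ satisfies $n_{\le y_a(\ell)}=\ell$. Since $y_a$ is increasing, each divisor of $n$ either divides $\ell$ or lies in $\cC_a$. So $n\in\cM'$ if and only if $\ell\in\cM'$, and the same holds for $h\in\Omega_\ell$. The complement of $\cM'$ thus contains the periodic sets $\{n:n_{\le y_a(\ell)}=\ell\}$ for all $\ell\notin\cM'$. By \eqref{eq:outside}, its lower density is at least
\begin{equation*}
\P\Big(\bigcup_{\ell\notin\cM'}\Omega_\ell\Big)=\P(h\in\Omega,\ h\notin\cM')=1-\delta(\cM').
\end{equation*}
By the Davenport--Erd\H{o}s theorem this is also its upper density.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arratia}
R.~Arratia.
On the amount of dependence in the prime factorization of a uniform random integer.
In {\em Contemporary Combinatorics}, Bolyai Soc. Math. Stud. 10, 29--91, 2002.

\bibitem{ABT}
R.~Arratia, A.~D. Barbour, and S.~Tavar\'e.
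A tale of three couplings: Poisson--Dirichlet and GEM approximations for random permutations.
{\em Combin. Probab. Comput.}, 15:31--62, 2006.

\bibitem{Bes}
A.~S. Besicovitch.
On the density of certain sequences of integers.
{\em Math. Ann.}, 110:336--341, 1935.

\bibitem{DE}
H.~Davenport and P.~Erd\H{o}s.
On sequences of positive integers.
{\em Acta Arith.}, 2:147--151, 1937.

\bibitem{DKKL}
A.~Dymek, S.~Kasjan, J.~Ku\l{}aga-Przymus, and M.~Lema\'nczyk.
$\cB$-free sets and dynamics.
{\em Trans. Amer. Math. Soc.}, 370:5425--5489, 2018.

\bibitem{Erdos}
P.~Erd\H{o}s.
Some unconventional problems in number theory.
{\em Ast\'erisque}, 61:73--82, 1979.

\bibitem{Feller}
W.~Feller.
The law of the iterated logarithm for identically distributed random variables.
{\em Ann. of Math.}, 47:631--638, 1946.

\bibitem{Ford}
K.~Ford.
The distribution of integers with a divisor in a given interval.
{\em Ann. of Math.}, 168:367--433, 2008.

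\bibitem{GS}
B.~Green and M.~Sawhney.
The proportion of permutations fixing a $k$-set.
arXiv:2604.28116, 2026.

\bibitem{Hall}
R.~R. Hall.
{\em Sets of Multiples}.
Cambridge Tracts in Mathematics 118, Cambridge University Press, 1996.

\bibitem{HT}
R.~R. Hall and G.~Tenenbaum.
On Behrend sequences.
{\em Math. Proc. Cambridge Philos. Soc.}, 112:467--482, 1992.

\bibitem{KLZ}
S.~Kasjan, M.~Lema\'nczyk, and S.~Zuniga Alterman.
Dynamics of $\cB$-free systems generated by Behrend sets.~I.
arXiv:2205.08273, 2022.

\bibitem{KellerTaut}
G.~Keller.
Tautness for sets of multiples and applications to $\cB$-free dynamics.
{\em Studia Math.}, 247:205--216, 2019.

\bibitem{Keller}
G.~Keller.
Irregular $\cB$-free Toeplitz sequences via Besicovitch's construction of sets of multiples without density.
arXiv preprint, 2021.

\bibitem{LP}
G.~Last and M.~Penrose.
{\em Lectures on the Poisson Process}.
Cambridge University Press, 2017.

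\bibitem{Lyons}
R.~Lyons.
Random walks, capacity and percolation on trees.
{\em Ann. Probab.}, 20:2043--2088, 1992.

\bibitem{MT}
H.~Maier and G.~Tenenbaum.
On the set of divisors of an integer.
{\em Invent. Math.}, 76:121--128, 1984.

\bibitem{Ten}
G.~Tenenbaum.
On block Behrend sequences.
{\em Math. Proc. Cambridge Philos. Soc.}, 120:355--367, 1996.

\end{thebibliography}
\end{document}
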